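# A polynomial rate of convergence for internal DLA on mated-CRT maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bou-Rabee and Gwynne proved that internal DLA on the mated-CRT map with cell size $\varepsilon$ converges in probability to a Liouville quantum gravity harmonic ball, and asked for a rate. We prove that the error is at most $\varepsilon^\alpha$, uniformly in time, outside an event of probability $O(\varepsilon^\alpha)$. This gives an almost sure shape theorem, and a polynomial lower bound also holds. The main step is a polynomial rate of convergence for the Green function of the map.

## 1. Introduction

Fix $\gamma\in(0,2)$ and put $Q=2/\gamma+\gamma/2$. Let $h$ be the circle-average embedding of a $\gamma$-quantum cone and let $\mu$ be its Liouville quantum gravity (LQG) measure. Let $\eta$ be an independent whole-plane space-filling $\mathrm{SLE}_{16/\gamma^2}$, parametrized by $\mu$-mass, with $\eta(0)=0$. The mated-CRT map $\mathcal G^\varepsilon$ has vertex set $\varepsilon\mathbb Z$. The vertex $v$ has *cell* $H_v=\eta([v-\varepsilon,v])$, and edges correspond to nontrivial boundary arcs shared by two cells [DMS].

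In internal DLA (IDLA), particles start one after another at the vertex $0$. Each performs a simple random walk until it finds an unoccupied vertex, which it then occupies. Let $A_t^\varepsilon$ be the union of the cells occupied by the first $\lfloor t/\varepsilon\rfloor$ particles.

In the divisible sandpile, mass $t/\varepsilon$ starts at $0$, and any vertex with mass above $1$ splits the excess equally among its edges. Let $D_t^\varepsilon$ be the union of the cells with positive final mass.

Let $\Lambda_t$ be the LQG harmonic ball of mass $t$ centred at $0$ [BG2], with $\Lambda_t=\emptyset$ for $t\le0$. Write $B_r(z)$ for open discs, $B_r=B_r(0)$, $d_H$ for Hausdorff distance, and
$$E^{+\delta}=\{z:\operatorname{dist}(z,E)\le\delta\},\qquad E^{-\delta}=\{z:B_\delta(z)\subset E\}.$$

### Previous results

The best previous result is due to Bou-Rabee and Gwynne [BG1, Theorems 1.4 and 1.6]. For $X\in\{A,D\}$ and *fixed* $t,\delta>0$, with probability tending to $1$ as $\varepsilon\to0$,
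$$\Lambda_t^{-\delta}\subset X_t^\varepsilon\subset\Lambda_t^{+\delta}.\tag{1}$$
Their Problem 2 asks for bounds on the rate of convergence.

Their proof rests on the invariance principle for the walk [GMS2, GMS3, BeG], which comes from ergodic theory and has no rate. Holden's recent invariance principle for tree-weighted maps [H] is also qualitative. The quantitative estimates of [GMS1, BeG] compare discrete and continuum quantities only up to constant factors. To my knowledge, no rate was known for (1) or for the Green function.

### New results

**Theorem 1.** There is $\alpha=\alpha(\gamma)>0$ such that the following hold for $X\in\{A,D\}$.

(a) For each $T>0$, with probability $1-O(\varepsilon^\alpha)$, simultaneously for all $t\in[\varepsilon,T]$,
$$d_H\big(X_t^\varepsilon,\overline{\Lambda_t}\big)\le\varepsilon^\alpha\qquad\text{and}\qquad(\Lambda_{t-\varepsilon^\alpha})^{-\varepsilon^\alpha}\subset X_t^\varepsilon .$$

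(b) For each $t>0$, (1) holds with $\delta=\varepsilon^\alpha$ with probability $1-O(\varepsilon^\alpha)$.

(c) Let $\operatorname{rad}(t)=\sup_{z\in\Lambda_t}|z|$. On the single map $\mathcal G^1$, almost surely $d_H(X_n^1,\overline{\Lambda_n})\le n^{-\alpha}\operatorname{rad}(n)$ for all large $n$.

(d) For each $T>0$, with probability $1-O(\varepsilon^\alpha)$, we have $\sup_{t\in[T/2,T]}d_H(A_t^\varepsilon,\overline{\Lambda_t})\ge\varepsilon^{1/\alpha}$.

This answers Problem 2 of [BG1]. The uniform error for IDLA lies between two powers of $\varepsilon$. We do not identify the optimal exponent.

Let $\Omega=B_{1/2}$, and let $G$ be the Dirichlet Green function of $-\Delta$ in $\Omega$. Let $\mathcal V=\{v:H_v\subset\Omega\}$. Let $g(v,v')$ be the expected number of visits to $v'$, divided by $\deg v'$, for the walk started at $v$ and killed outside $\mathcal V$.

**Theorem 2.** There are $\sigma,\alpha>0$, depending only on $\gamma$, such that with probability $1-O(\varepsilon^\alpha)$,
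$$|\sigma g(v,v')-G(z,z')|\le\varepsilon^\alpha$$
for all $v,v'$ and all $z\in H_v\cap\Omega$, $z'\in H_{v'}\cap\Omega$ with $\operatorname{dist}(z',\{z\}\cup\partial\Omega)\ge\varepsilon^\alpha$.

### Method and credit

We group $N$ consecutive cells into a block. In each block we solve the Dirichlet problem with linear boundary data, both on the map and on its dual. This defines energy densities $a_N$ and $b_N$. We show that passing from $N$ to $N^p$, for a fixed $p\in(1,2)$, essentially squares the gap $a_Nb_N-1$. This step needs only a law of large numbers between polynomially separated scales, which survives the long-range dependence of LQG.

Several ideas come from earlier work.

- Comparing dual subadditive energies is due to Armstrong and Smart [AS]. Estimates quadratic in the gap appear in work of Armstrong and Kuusi [AK].
- Blockwise harmonic coordinates are used in [GMS3], and a one-sided quantitative law of large numbers in [GMS1].
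- Lemmas 6 and 8 adapt the Murat–Tartar div–curl lemma and De Giorgi's method of matching boundary values.
- The IDLA argument uses Green function martingales as in [JLS], the obstacle problem as in [LP], and shell crossings as in [DLYY].

**Conventions.** Constants $c,C>0$ change from line to line. Exponents depend only on $\gamma$ and on previously fixed exponents. An event holds *w.h.p. as $x\to0$* if it fails with probability $O(x^c)$; by default $x=\varepsilon$. A *segment* is a set $\eta(J)$ with $J$ a compact interval. We write $|E|$ for area.

## 2. Known facts

**(F1) Topology** ([DMS, §8], [GMS1, §1]). The map $\mathcal G^\varepsilon$ is a locally finite triangulation of the plane, with multiple edges allowed. Adjacent cells intersect. The cells containing any given point form a connected subgraph, and hence so do the cells meeting any path. The edges and faces whose cells are all traced during $J$ are determined by $\eta|_J$, invariantly under translations, rotations and dilations.

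A fixed point is a.s. visited once, so cells overlap in zero area. Since $\mu(\eta(J))$ is the length of $J$, cells also overlap in zero $\mu$-mass, and the interior of $\eta(J)$ is visited only at interior times of $J$.

**(F2) Fields.** Let $\tilde h$ be a whole-plane Gaussian free field (GFF) with zero average on $\partial B_1$. The field $h$ is obtained from $\tilde h-\gamma\log|\cdot|$ by replacing the radial part outside $B_1$ with an independent process.

Modulo parametrization, the law of $\eta$ is invariant under translations, rotations and dilations. The curve is a function of a whole-plane GFF $h^{\rm IG}$ defined modulo $2\pi\chi$, where $\chi=2/\gamma-\gamma/2$. For fixed $z$ and $r$, the excursion of $\eta$ in $B_r(z)$ that visits $z$ is determined by $h^{\rm IG}|_{B_{2r}(z)}$ [GMS1, Lemma 2.4].

**(F3) Volume** ([BeG, Lemma A.1], [BG2, §2]). There is $q>1$ such that, w.h.p. as $r_0\to0$,
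$$r^q\le\mu(B_r(z))\le r^{1/q}\qquad(r\le r_0,\ |z|\le0.95).$$
In particular $\mu(B_{0.95})\le r_0^{-2}$. The same holds for the LQG measure of $\tilde h$.

**(F4) Segments.**

(a) Fix $\xi>0$. Outside an event whose probability decays faster than any power of $\delta$, every segment in $B_1$ of diameter $x\le\delta$ contains a disc of radius $x^{1+\xi}$ [GHM, Proposition 3.4 and Remark 3.9].

(b) With probability $1-O(R^{-c})$, some segment satisfies $B_1\subset\eta(J)\subset B_R$ ([HS, Proposition 6.2]; see the proof of [GHS, Lemma A.4]).

By (F3) and (F4a), w.h.p. as $m\to0$, all segments of duration $m$ that meet $B_{0.9}$ have diameter in $[m^C,m^c]$.

**(F5) Random walk.** Each of the following holds w.h.p.

(a) Vertices whose cells meet $B_{0.9}$ have degree at most $\log^2(1/\varepsilon)$ [GMS1, Lemma 2.6].

(b) $g\le\varepsilon^{-\xi}$, where $\xi>0$ is any fixed number [BeG, Lemma 5.6].

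(c) Suppose $B_s(z)\subset\Omega$, $\varepsilon\le r\le s/2$, and $u$ is discrete harmonic at the vertices whose cells lie in $B_s(z)$. Then the oscillation of $u$ on $\{v:\eta(v)\in B_r(z)\}$ is at most $C(r/s)^c\sup|u|$ [GMS1, Theorem 3.9].

**(F6) Harmonic balls** ([BG1, Theorem 2.3, Lemma 2.6 and §8.1]). The sets $\Lambda_t$ are open, increasing, contain $0$, and have $\mu(\Lambda_t)=t$. Their closures are Hausdorff continuous in $t$ and shrink to $\{0\}$. If $\Lambda_t\subset B_{1/4}$, then
$$V_t:=tG(0,\cdot)-\int_{\Lambda_t}G(\cdot,y)\,d\mu(y)\ge0,$$
and $\Lambda_t$ is the interior of the closure of $\{V_t>0\}$.

For $b>0$ let $R_b=\sup\{r:h_r(0)+Q\log r=\gamma^{-1}\log b\}$, where $h_r$ denotes the circle average. Then
$$\big(h(R_b\cdot)+Q\log R_b-\gamma^{-1}\log b,\ R_b^{-1}\eta(b\,\cdot),\ R_b^{-1}\Lambda_{b\,\cdot}\big)\overset d=(h,\eta,\Lambda).\tag{2}$$

## 3. Blocks

An *$m$-block* is a segment $\eta([(k-1)m,km])$ with $k\in\mathbb Z$. Its *shape* is the corresponding curve, reparametrized linearly by $[0,1]$ and viewed modulo translations and dilations. Let $\Gamma_m(z)$ be the shape of the $m$-block containing $z$. Let $\Sigma_m$ be the union of the boundaries of the $m$-blocks.

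**Lemma 3.** There are $c_0,c>0$ and a rotation-invariant law $\Pi$ on shapes with the following property. Suppose $z_1,z_2\in B_{0.9}$ and the points $0,z_1,z_2$ are at mutual distance at least $s=m^{c_0}$. Then the law of $(\Gamma_m(z_1),\Gamma_m(z_2))$ is within $Cm^c$ of $\Pi\otimes\Pi$ in total variation.

*Proof.* Here w.h.p. refers to $m\to0$, and $c_0$ is taken small.

*Step 1: the limit law.* Let $\tilde\eta$ be a space-filling SLE independent of $\tilde h$, parametrized by the LQG measure of $\tilde h$, with $\tilde\eta(0)=0$. Let $\vartheta$ be independent and uniform on $[0,1]$. Let $\Pi_u$ be the law of the shape of $\tilde\eta|_{[-\vartheta u,(1-\vartheta)u]}$.

For $b<1$, let $\lambda$ be the largest radius below $1$ with $\tilde h_\lambda(0)+Q\log\lambda=\gamma^{-1}\log b$. The radial part of $\tilde h$ is a Brownian motion in logarithmic time, and the lateral part is independent and scale invariant. By the strong Markov property, $\tilde h(\lambda\cdot)-\tilde h_\lambda(0)$ has the same law on $B_1$ as $\tilde h$. The curve $\lambda^{-1}\tilde\eta(b\,\cdot)$ is an independent SLE parametrized by the measure of this field. Hence
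$$\|\Pi_u-\Pi_{bu}\|_{TV}\le\mathbb P\big[\tilde\eta([-u,u])\not\subset B_{1/2}\big]\le Cu^c .$$
So $\Pi_u$ converges as $u\to0$ to a rotation-invariant law $\Pi$, and $\|\Pi_u-\Pi\|_{TV}\le Cu^c$.

*Step 2: the phases.* Let $\vartheta_i$ be the fractional part of $\eta^{-1}(z_i)/m$. Condition on $\eta$ modulo parametrization. The visits to $0,z_1,z_2$ delimit two consecutive segments. Each crosses an annulus with radii $s/5$ and $2s/5$ around one of the three points. By (F4a), w.h.p. the two segments contain open discs $O_1,O_2$ of radius $s^2$ inside these annuli. By (F1), each disc misses the other segment.

Let $\varphi_k\ge0$ be a translated and dilated copy of a fixed bump function of unit Dirichlet norm, supported in $O_k$. By (F2),
$$h=h'+Z_1\varphi_1+Z_2\varphi_2,$$
where $Z_1,Z_2$ are independent standard Gaussians, independent of $h'$. Given $h'$, the $k$th segment has duration $t_k(Z_k)$, where
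$$t_k'(x)=\gamma\int\varphi_ke^{\gamma x\varphi_k}\,d\mu_{h'} .$$
This derivative is increasing in $x$. By (F3) and the Gaussian tail bound for $Z_k$, w.h.p. $t_k'(\log s)\ge s^C$. This event depends only on $(\eta,h')$.

On this event, consider the conditional density of $t_k(Z_k)$ restricted to $\{Z_k\ge\log s\}$. At $t_k(x)$ it equals the Gaussian density at $x$ divided by $t_k'(x)$. So, as a function, it has variation $O(s^{-C})$. Its reduction modulo $m$ is therefore within $O(ms^{-C})$ of a constant in $L^1$.

The two visiting times are obtained from the two durations by an integer matrix of determinant $\pm1$. Put $r=s/10$, and note that $h=h'$ on the discs $B_r(z_i)$. At total variation cost $O(m^c)$, we may thus assume that $(\vartheta_1,\vartheta_2)$ is uniform, and independent of the unparametrized curve and of $h$ on these discs.

*Step 3: the fields.* By the Markov property, on the two discs $h$ is the sum of independent zero-boundary GFFs and harmonic functions $\mathfrak h_i$. Put $Y_i=\mathfrak h_i(z_i)=h_r(z_i)$. By scaling, $\mathbb E\sup_{B_{r/2}(z_i)}|\nabla\mathfrak h_i|\le C/r$.

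Cutting off $\mathfrak h_i-Y_i$ between radii $2r^2$ and $4r^2$ gives a function of expected Dirichlet norm $O(r)$. By the Cameron–Martin theorem, we may replace $\mathfrak h_i$ by $Y_i$ on $B_{2r^2}(z_i)$ at cost $O(r)$. The same applies to $\tilde h$ in $B_1$. So at cost $O(r)$ we may assume
$$h=Y_i+\tilde h^i\big((\cdot-z_i)/r\big)\quad\text{on }B_{2r^2}(z_i),$$
where $\tilde h^1,\tilde h^2$ are independent copies of $\tilde h$, independent of $(Y_1,Y_2)$.

The same representation holds for $h^{\rm IG}$. The average of $\tilde h^i$ on $\partial B_{2r}$ is Gaussian with variance $\log(1/(2r))$, and is independent of $\tilde h^i|_{B_{2r}}$ modulo constants. Modulo $2\pi\chi$, this average is within $O(r^c)$ of uniform. So the restrictions of $h^{\rm IG}$ to the discs $B_{2r^2}(z_i)$ are independent up to cost $O(r^c)$. By (F2), we may assume that the excursions of $\eta$ through $z_i$ in $B_{r^2}(z_i)$ come from independent SLEs.

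*Step 4.* Put $u_i=mr^{-\gamma Q}e^{-\gamma Y_i}$. W.h.p. $u_i\le\sqrt m$. The model segments from Step 1 with durations $u_i$ then lie in $B_r$ w.h.p. On that event, the LQG coordinate change shows that their shapes are $\Gamma_m(z_i)$. Given $(Y_1,Y_2)$, the model shapes have law $\Pi_{u_1}\otimes\Pi_{u_2}$. Step 1 finishes the proof. ∎

**Lemma 4.** If $r\le m^2$, then $|B_{0.85}\cap\Sigma_m^{+r}|\le r^c$ w.h.p. as $m\to0$.

*Proof.* Call $z$ *good* if $B_{2r}(z)\subset\eta(J)\subset B_{\sqrt r}(z)$ for some $J$. By (F4b) and Markov's inequality, w.h.p. the points of $B_{0.85}$ that are not good have area at most $r^c$.

If a good point lies in $\Sigma_m^{+r}$, then $J$ meets $m\mathbb Z$, by (F1). The point is then within $\sqrt r$ of $\eta(m\mathbb Z)$. W.h.p., $B_{0.9}$ contains at most $\mu(B_{0.95})/m\le r^{-3/4}$ points of $\eta(m\mathbb Z)$. Their $\sqrt r$-neighbourhood has area at most $\pi r^{1/4}$. ∎

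## 4. Discrete calculus and correctors

### Notation

Place each vertex $v$ at $\eta(v)$, and each edge and face at its earliest vertex. Functions on $\mathbb C$, including the coordinates $x_1,x_2$, thereby become functions on vertices, edges and faces. The notation $e\in E$ refers to this position. Let $\ell(e)$ be the diameter of the union of the at most four cells belonging to the two faces adjacent to $e$.

By (F3)–(F5), there are $\beta\in(0,1/10)$ and a deterministic nonincreasing function $K(\varepsilon)=\varepsilon^{-o(1)}$, at least $\log^2(1/\varepsilon)$, with the following property. Put $\ell_*=\varepsilon^{10\beta}$. W.h.p., every cell meeting $B_{0.9}$ satisfies
$$\varepsilon^C\le\operatorname{diam}H_v\le\ell_*/4,\qquad\deg v\le K,\qquad(\operatorname{diam}H_v)^2\le K|H_v| .$$
To obtain $K$, let $\xi$ in (F4a) tend to $0$ slowly. We work on this event.

Write $x\lesssim y$ for $x\le\varepsilon^{-o(1)}y$, with a deterministic $o(1)$. Then
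$$\sum_{e\in E}\ell(e)^2\lesssim|E^{+\ell_*}|\qquad(E\subset B_{0.85}).\tag{3}$$

A *form* is an antisymmetric function on oriented edges. We use the $\ell^2$ inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$, counting each edge once. The norm restricted to edges in $B_{0.8}$ is $\|\cdot\|_\circ$.

For a vertex function $\phi$ and a face function $\psi$, put
$$d\phi(e)=\phi(\text{head})-\phi(\text{tail}),\qquad d^\dagger\psi(e)=\psi(\text{left face})-\psi(\text{right face}).$$
Their continuum analogues are $\nabla$ and $\nabla^\perp=(\partial_2,-\partial_1)$. If $\phi$ or $\psi$ has finite support, then $\langle d\phi,d^\dagger\psi\rangle=0$.

Every square-summable form has an orthogonal decomposition
$$\omega=d\phi+d^\dagger\psi.\tag{4}$$
Indeed, project $\omega$ onto the closed span of the face boundaries. The projection is divergence free and the remainder is curl free. Both have potentials because the map triangulates the plane.

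Let $|\phi|(e)$ be the maximum of $|\phi|$ over the endpoints of $e$. For a face function, take the maximum over the two adjacent faces. Put
$$[\phi]^2=\sum_{e\in B_{0.8}}\ell(e)^2\,|\phi|(e)^2 .$$
Define $\bar\phi=\phi(v)$ on $H_v$. For a face function, use its value at any chosen face incident to $v$. Let $\rho_r$ be a standard radial mollifier supported in $B_r$, and put $\phi_r=\bar\phi*\rho_r$.

A *test* function or vector field is smooth and supported in $B_{3/4}$. All $C^k$ and sup norms of smooth functions are taken on $B_{0.85}$.

### Poincaré and div–curl estimates

**Lemma 5.** Let $\phi$ be a vertex function with $\|d\phi\|\le1$, or a face function with $\|d^\dagger\phi\|\le1$. For $\sqrt{\ell_*}\le r\le1/200$,
$$\|\bar\phi-\phi_r\|_{L^2(B_{0.85})}+[\phi-\phi_r]\lesssim r,\qquad\|\nabla^k\phi_r\|_\infty\lesssim r^{-k}\quad(k=1,2).$$

*Proof.* In the face case, the vertex function defining $\bar\phi$ has energy $\lesssim1$ in $B_{0.89}$, by the degree bound. So the following translation estimate covers both cases.

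Let $z\in B_{0.86}$ and $|y|\le2r$. By (F1), a simple path of cells meeting $[z,z+y]$ joins the cell of $z$ to the cell of $z+y$. Comparing areas, the number of these cells with diameter in $[\delta,2\delta]$ is $\lesssim r/\delta$. So their diameters sum to $\lesssim r$. By Cauchy–Schwarz,
$$|\bar\phi(z+y)-\bar\phi(z)|^2\lesssim r\sum_{v:\,H_v\cap[z,z+y]\ne\emptyset}\frac1{\operatorname{diam}H_v}\sum_{e\ni v}d\phi(e)^2 .$$
A given $v$ appears for $z$ in a set of area at most $Cr\operatorname{diam}H_v$. Hence
$$\|\bar\phi(\cdot+y)-\bar\phi\|_{L^2(B_{0.86})}\lesssim r.$$
Averaging over $y$ gives the $L^2$ bound. It also shows that the mean oscillation of $\bar\phi$ on discs of radius $r$ is $\lesssim1$, which gives the derivative bounds.

For an edge $e$, let $H_v$ be the largest cell in the definition of $\ell(e)$, so that $\ell(e)^2\lesssim|H_v|$. For $z\in H_v$, the quantity $|\phi-\phi_r|(e)$ is at most the sum of three terms:

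- $|\bar\phi-\phi_r|(z)$;
- $\ell_*\|\nabla\phi_r\|_\infty$;
- the absolute increments of $\phi$ over the edges incident to those four cells.

Square, integrate over $H_v$, and sum over $e$. This gives $[\phi-\phi_r]^2\lesssim r^2+\ell_*^2r^{-2}+\ell_*^2\lesssim r^2$. ∎

**Lemma 6.** For a suitable orientation of the map, the following hold for every test function $F$.

(i) For a vertex function $\phi$ and a face function $\psi$,
$$|\langle d\phi,F\,d^\dagger\psi\rangle|\le C\|F\|_{C^1}\min\big([\phi]\,\|d^\dagger\psi\|,\ \|d\phi\|\,[\psi]\big).$$
The norms $\|\cdot\|$ may be restricted to edges within $\ell_*$ of $\operatorname{supp}F$.

(ii) For smooth $f,f^\dagger$,
$$\Big|\langle df,F\,d^\dagger f^\dagger\rangle-\int F\,\nabla f\cdot\nabla^\perp f^\dagger\Big|\lesssim\ell_*\|F\|_{C^1}\|\nabla f\|_\infty\|\nabla f^\dagger\|_\infty .$$

*Proof.* (i) We have $\langle d(F\phi),d^\dagger\psi\rangle=0$ and $|d(F\phi)(e)-F(e)d\phi(e)|\le C\|F\|_{C^1}\ell(e)|\phi|(e)$. This gives the first bound. The second is symmetric.

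(ii) Draw edges as straight segments. Let $\operatorname{wind}_\triangle$ be the winding number of the boundary of the face $\triangle$. By (F1), some closed walk follows $\partial B_{0.85}$ once around, within distance $C\ell_*$. This walk bounds a finite integer combination $\sum n_\triangle\triangle$ of faces, and $n_\triangle$ changes only across edges of the walk.

By (F1), $n_\triangle$ equals a constant $n$ on the faces having a cell that meets $B_{0.8}$. It is also constant, hence zero, on the infinitely many faces having a cell that meets $\mathbb C\setminus B_{0.88}$. Therefore
$$1=n\sum_{\triangle\in B_{0.8}}\operatorname{wind}_\triangle\quad\text{a.e. in }B_{3/4}.$$
So $n=\pm1$, and we orient the map so that $n=1$.

Now replace $F(e)\,df(e)$ by the line integral of $F\,df$ along $e$. By Stokes' theorem, the pairing becomes
$$\sum_\triangle f^\dagger(\triangle)\int\operatorname{wind}_\triangle\,dF\wedge df .$$
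Replacing $f^\dagger(\triangle)$ by $f^\dagger$ inside the integral gives $\int f^\dagger\,dF\wedge df=\int F\,\nabla f\cdot\nabla^\perp f^\dagger$. Each replacement costs at most $C\|F\|_{C^1}\|\nabla f\|_\infty\|\nabla f^\dagger\|_\infty\sum_{e\in B_{0.8}}\ell(e)^3$. Apply (3). ∎

### Correctors

Fix $\beta'\in(0,\beta]$. Let $N$ be an integer with $m=N\varepsilon\in[\varepsilon^{2\beta},\varepsilon^{\beta'}]$. Each $m$-block consists of $N$ cells.

Call a vertex *free* if its cell lies in the interior of its block. Call a face *free* if its three vertices are free. Call an edge *inner* if it has a free endpoint. By (F1), all faces around a free vertex have all their vertices in its block. Non-free vertices and faces, and non-inner edges, lie within $\ell_*$ of $\Sigma_m$ in the region we use.

For $i=1,2$, let $u_i$ be the vertex function that equals $x_i$ at non-free vertices and is harmonic at free vertices. Let $w_i$ be the face function that equals $x_i$ at non-free faces and is harmonic on the dual graph at free faces.

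In each block these functions minimize the energy on inner edges, given their non-free values. This and the maximum principle give, w.h.p.,
$$\|du_i\|_\circ+\|d^\dagger w_i\|_\circ\lesssim1,\qquad|u_i-x_i|+|w_i-x_i|\le m^c\ \text{ in }B_{0.85}.\tag{5}$$

**Proposition 7.** There are numbers $0\le a_N,b_N\le N^{o(1)}$, depending only on $N$ and $\gamma$, such that w.h.p., for all test functions $F$,
$$\langle du_i,F\,du_k\rangle=a_N\delta_{ik}\int F+O(\varepsilon^c\|F\|_{C^1}),$$
$$\langle d^\dagger w_i,F\,d^\dagger w_k\rangle=b_N\delta_{ik}\int F+O(\varepsilon^c\|F\|_{C^1}).$$

*Proof.* On non-inner edges the increments are at most $\ell(e)$. By (3) and Lemma 4, these edges contribute $O(\varepsilon^c\|F\|_\infty)$.

For a block $\mathbf H$, define a pair of symmetric matrices by
$$\Phi_N=\frac1{|\mathbf H|}\Big(\sum du_i(e)\,du_k(e),\ \sum d^\dagger w_i(e)\,d^\dagger w_k(e)\Big)_{i,k},$$
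where the sums run over its inner edges. By (F1), $\Phi_N$ is a function of the shape of $\mathbf H$. Rotating the shape conjugates both matrices by the rotation.

Comparing with $x_i$ shows that the total trace is at most $CK(\varepsilon)^2\le K(N^{-2})^3$ for all blocks meeting $B_{0.85}$. Redefine $\Phi_N$ to be zero on shapes where the total trace exceeds $K(N^{-2})^3$. By rotation invariance, its $\Pi$-expectation has the form $(a_N\mathrm{Id},b_N\mathrm{Id})$.

For every square $S\subset B_{0.9}$, Lemma 3 gives
$$\mathbb E\Big|\int_S\big(\Phi_N(\Gamma_m(z))-(a_N\mathrm{Id},b_N\mathrm{Id})\big)\,dz\Big|^2\lesssim m^c .$$
Sum the absolute values of these integrals over a grid of squares of side $m^{c/10}$. By Markov's inequality, w.h.p. the sum is at most $m^{c/10}$. Finally, $F$ varies by $O(m^{c'}\|F\|_{C^1})$ on each square and each block, for some $c'>0$. ∎

Now take $\varepsilon^{2\beta}\le N\varepsilon\le\varepsilon^\beta$. For a vector field $F$ and a smooth function $f$, define
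$$\mathsf PF=F_1\,du_1+F_2\,du_2,\qquad\mathsf SF=F_1\,d^\dagger w_2-F_2\,d^\dagger w_1,$$
$$If=f+\sum_i(u_i-x_i)\,\partial_if,\qquad I^\dagger f=f+\sum_i(w_i-x_i)\,\partial_if .$$

There is $c_1>0$ such that, w.h.p., the following relations hold with errors $O(\varepsilon^{c_1}L^2)$. They hold simultaneously for all $L\ge1$, all test fields $F$ and smooth $F',f$ with $\|F\|_{C^1},\|F'\|_{C^1},\|\nabla f\|_{C^1}\le L$, and all $\phi,\psi$ with $\|d\phi\|,\|d^\dagger\psi\|\le1$.

**(A)** $\langle\mathsf PF,\mathsf PF'\rangle\approx a_N\int F\cdot F'$ and $\langle\mathsf SF,\mathsf SF'\rangle\approx b_N\int F\cdot F'$. Both $\langle\mathsf PF,\mathsf SF'\rangle$ and $\langle\mathsf SF,\mathsf PF'\rangle$ are $\approx\int F\cdot F'$.

**(B)** $\langle d\phi,\mathsf SF\rangle\approx-\int\bar\phi\operatorname{div}F$ and $\langle d^\dagger\psi,\mathsf PF\rangle\approx\int\bar\psi\,(\partial_1F_2-\partial_2F_1)$.

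**(C)** $dIf\approx\mathsf P\nabla f$ and $d^\dagger I^\dagger f\approx\mathsf S\nabla^\perp f$ in the norm $\|\cdot\|_\circ$. Also $If\approx f\approx I^\dagger f$ uniformly in $B_{0.85}$.

The first two relations in (A) are Proposition 7. For the mixed ones, replace $u_i$ and $w_i$ by $x_i$ using (5) and Lemma 6(i). Then apply Lemma 6(ii).

For (B), first replace $\phi$ by $\phi_{r_0}$ using Lemmas 5 and 6(i), argue as for (A), and integrate by parts. The total error is $\lesssim L(r_0+m^c/r_0+\ell_*/r_0)$. Take $r_0=\varepsilon^{c'}$ with $c'$ small. The argument for $\psi$ is the same.

For (C), Taylor's formula and (5) bound the error on an edge $e$ by $CL\ell(e)(\ell_*+m^c)$. Apply (3).

## 5. The quadratic iteration

Put $\upsilon=\min(c_1,\beta)/100$. Starting from a large $N_0$, define
$$\varepsilon_j=N_j^{-1/(1-\beta)},\qquad N_{j+1}=\lfloor\varepsilon_j^{\upsilon/10-1}\rfloor .$$
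Then $\varepsilon_{j+1}\asymp\varepsilon_j^p$, where $p=(1-\upsilon/10)/(1-\beta)\in(1,3/2)$. Abbreviate $a_j=a_{N_j}$ and $b_j=b_{N_j}$.

In this section $\varepsilon=\varepsilon_j$ and $r=\varepsilon^\upsilon$. The objects $u_i,w_i,\mathsf P,\mathsf S$ are built with $N=N_j$, so $N\varepsilon=\varepsilon^\beta$. Call a vertex or face function $\phi'$ *small* if $[\phi']\le\sqrt r$. For a test function $\zeta\ge0$, write $\langle\omega,\omega'\rangle_\zeta=\langle\omega,\zeta\omega'\rangle$, with seminorm $\|\cdot\|_\zeta$. Let $\mathbf e=(1,0)$.

**Lemma 8.** W.h.p., for all small $\phi',\psi'$ and all test functions $\zeta\ge0$,
$$\|\mathsf P\mathbf e+d\phi'\|_\zeta^2\ge a_{j+1}\int\zeta-C\varepsilon^c\|\zeta\|_{C^1},\qquad\|\mathsf S\mathbf e+d^\dagger\psi'\|_\zeta^2\ge b_{j+1}\int\zeta-C\varepsilon^c\|\zeta\|_{C^1}.$$

*Proof.* Put $m'=N_{j+1}\varepsilon\asymp r^{1/10}$ and $\Xi=(\operatorname{dist}(\cdot,\Sigma_{m'})-\ell_*)_+$. Let $u=u_1+\phi'$, so that $[u-x_1]\le2\sqrt r$. Define
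$$\tilde u=\operatorname{median}(x_1-\Xi,\ u,\ x_1+\Xi).$$
On every edge, $|d\tilde u(e)|\le\max(|du(e)|,2\ell(e))$.

Moreover $d\tilde u(e)=du(e)$ unless $|u-x_1|(e)>r^{1/4}$ or $e$ is within $2r^{1/4}$ of $\Sigma_{m'}$. Over edges in $B_{0.8}$ of the first kind, $\sum\ell(e)^2\le4\sqrt r$. Over those of the second kind, $\sum\ell(e)^2\le\varepsilon^c$ by (3) and Lemma 4. Hence
$$\|d\tilde u\|_\zeta^2\le\|du\|_\zeta^2+C\varepsilon^c\|\zeta\|_\infty.$$

The function $\tilde u$ equals $x_1$ at the non-free vertices of the $m'$-blocks meeting $\operatorname{supp}\zeta$. So its energy on the inner edges of each such block is at least that of the corrector built with $N_{j+1}$. Multiply by the minimum of $\zeta$ on the block, sum over blocks, and apply Proposition 7 with $\beta'=\upsilon/10$.

The second inequality follows in the same way, using $w_2+\psi'$ and $x_2$. ∎

**Proposition 9.** There are $\sigma,c>0$ such that $|a_j-\sigma|+|b_j-\sigma^{-1}|\le\varepsilon_j^c$ for all large $j$.

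*Proof.* The numbers $a_j,b_j$ are deterministic. For each large $j$, we may therefore work with one realization for which (A)–(C) and Lemma 8 hold.

Let $s=s_j=\varepsilon^{c_2}$. Every weight $\zeta$ below takes values in $[0,1]$, is supported in $B_{1/4}$, and has $\|\zeta\|_{C^1}\le C/s$. We use (A)–(C) only with $L\le r^{-3}$. Fix $c_2$ so small that the resulting errors, the error in Lemma 8, and $\sqrt r/s$ are all $O(s^{10})$. In this proof $\approx$ means equality up to $O(s^{10})$.

*Step 1: the limits exist.* Lemma 8 with $\phi'=\psi'=0$, together with (A), gives
$$a_{j+1}\le a_j+Cs_j^{10},\qquad b_{j+1}\le b_j+Cs_j^{10}.$$
So both sequences converge to finite limits, and
$$a_j\ge a_\infty-Cs_j^{10},\qquad b_j\ge b_\infty-Cs_j^{10}.\tag{6}$$
By (A) and Cauchy–Schwarz, $a_\infty b_\infty\ge1$.

*Step 2: a decomposition.* Let $\omega$ be a form with $\|\omega\|\le C$, and decompose it as in (4). Put
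$$f=\phi_r,\qquad f^\dagger=\psi_r,\qquad\phi'=\phi-If,\qquad\psi'=\psi-I^\dagger f^\dagger .$$
By Lemma 5 and (C), $[\phi']+[\psi']\lesssim r$. So fixed multiples of $\phi'$ and $\psi'$ are small for large $j$. In the norm $\|\cdot\|_\circ$,
$$d\phi\approx d\phi'+\mathsf P\nabla f,\qquad d^\dagger\psi\approx d^\dagger\psi'+\mathsf S\nabla^\perp f^\dagger.\tag{7}$$

Let $F$ be a vector field on $\Omega$, extended by zero, with $\|F\|_{L^2}\le1$. Put $F_r=F*\rho_r$. Then $\|F_r\|_{L^2}\le1$ and $\|F_r\|_{C^1}\le Cr^{-2}$. By (B),
$$\int\nabla f\cdot F\approx\langle d\phi,\mathsf SF_r\rangle,\qquad\int\nabla^\perp f^\dagger\cdot F\approx\langle d^\dagger\psi,\mathsf PF_r\rangle.\tag{8}$$
With (A), this gives
$$\|\nabla f\|_{L^2(\Omega)}+\|\nabla f^\dagger\|_{L^2(\Omega)}\le C\|\omega\|+Cs^{10}.\tag{9}$$
By (7), (9) and (A), the forms $d\phi'$ and $d^\dagger\psi'$ have norm at most $C$ on the edges in $B_{1/3}$. Lemma 6(i) then gives
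$$\langle d\phi',\mathsf S\mathbf e\rangle_\zeta\approx0,\qquad\langle\mathsf P\mathbf e,d^\dagger\psi'\rangle_\zeta\approx0,\qquad\langle d\phi',d^\dagger\psi'\rangle_\zeta\approx0.\tag{10}$$

*Step 3: $a_\infty b_\infty=1$.* Fix a weight $\zeta\not\equiv0$ independent of $j$. Apply Step 2 to $\omega=(b_j\mathsf P-\mathsf S)(\zeta\mathbf e)$. By (A), for fields with $\|F'\|_{C^1}\le r^{-3}$,
$$\langle\omega,\mathsf SF'\rangle\approx0,\qquad\langle\omega,\mathsf PF'\rangle\approx(a_jb_j-1)\int\zeta F'_1,\qquad\|\omega\|^2\approx b_j(a_jb_j-1)\int\zeta^2 .$$

Since $a_j-a_{j+1}\to0$, Lemma 8 applied to $x\phi'$ gives
$$2x\langle\mathsf P\mathbf e,d\phi'\rangle_\zeta+Cx^2\ge-o(1)$$
for each fixed real $x$. Hence $\langle\mathsf P\mathbf e,d\phi'\rangle_\zeta\to0$. Likewise $\langle\mathsf S\mathbf e,d^\dagger\psi'\rangle_\zeta\to0$. With (10), we get $\langle\omega,d\phi'\rangle\to0$ and $\langle\omega,d^\dagger\psi'\rangle\to0$.

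By (7), it follows that $\|d^\dagger\psi\|^2=\langle\omega,d^\dagger\psi\rangle\to0$. By (8),
$$\int\zeta\,\partial_1f\approx\langle\omega-d^\dagger\psi,\mathsf S(\zeta\mathbf e)_r\rangle\to0 .$$
Using (7) again, $\|d\phi\|^2=\langle\omega,d\phi\rangle\to0$. Thus $\|\omega\|\to0$, which forces $a_\infty b_\infty=1$.

*Step 4: the error is squared.* Put $\sigma=a_\infty$ and $\mathsf R=\mathsf P-\sigma\mathsf S$. Let
$$\tau_j=|a_j-\sigma|+|b_j-\sigma^{-1}|,\qquad\tau=\tau_j+s .$$
Choose weights $\zeta,\hat\zeta$ supported in $B_s$, with $\int\zeta\ge cs^2$ and $\hat\zeta=1$ on $\operatorname{supp}\zeta$. Apply Step 2 to $\omega=\mathsf R(\hat\zeta\mathbf e)$.

In (A), the pairing of $\mathsf R$ with itself has coefficient $a_j+\sigma^2b_j-2\sigma$. Its pairing with $\mathsf S$ has coefficient $1-\sigma b_j$. Both are $O(\tau)$. So for $F$ as in (8),
$$\|\omega\|\le Cs\sqrt\tau,\qquad\|\mathsf RF_r\|\le C\sqrt\tau,\qquad|\langle\omega,\mathsf SF_r\rangle|\le Cs\tau .$$
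By (8),
$$\int(\sigma\nabla f+\nabla^\perp f^\dagger)\cdot F\approx\sigma\langle\omega,\mathsf SF_r\rangle+\langle d^\dagger\psi,\mathsf RF_r\rangle=O(s\tau).$$
Therefore $\|\sigma\nabla f+\nabla^\perp f^\dagger\|_{L^2(\Omega)}\le Cs\tau$.

Write $f=f_0+f_1$ with $f_0\in H_0^1(\Omega)$ and $f_1$ harmonic. Since $\nabla^\perp f^\dagger$ is orthogonal to $\nabla f_0$, we have $\|\nabla f_0\|_{L^2}\le Cs\tau$. By harmonicity and (9),
$$\|\nabla f_1\|_{L^2(B_s)}\le Cs\|\nabla f_1\|_{L^2(\Omega)}\le Cs^2 .$$
The same argument applies to $f^\dagger$. Hence $\|\nabla f\|_{L^2(B_s)}+\|\nabla f^\dagger\|_{L^2(B_s)}\le Cs\tau$.

Since $\omega=\mathsf R\mathbf e$ on $\operatorname{supp}\zeta$, (7) and (A) now give
$$\big\|(\mathsf P\mathbf e-d\phi')-\sigma(\mathsf S\mathbf e+\sigma^{-1}d^\dagger\psi')\big\|_\zeta^2\le Cs^2\tau^2 .$$
Expand the left side. Bound the two squares below by Lemma 8, and evaluate the cross term by (A) and (10). Dividing by $\int\zeta$ gives
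$$(a_{j+1}-\sigma)+\sigma^2(b_{j+1}-\sigma^{-1})\le C\tau^2 .$$
Together with (6), this shows that for some $C_0\ge1$,
$$\tau_{j+1}\le C_0\big(\tau_j^2+\varepsilon_j^{2c_2}\big).$$

*Step 5: iteration.* Put $\lambda=(2C_0)^{-2}$. Since $\tau_j\to0$, we can choose a large $j_0$ with $\tau_{j_0}\le\lambda$ and $\varepsilon_{j_0}^{c_2}\le\lambda$. Define $c\in(0,c_2]$ by $\varepsilon_{j_0}^c=\lambda$. If $j\ge j_0$ and $\tau_j\le\varepsilon_j^c$, then
$$\tau_{j+1}\le2C_0\varepsilon_j^{2c}\le\varepsilon_j^{3c/2}\le\varepsilon_{j+1}^c .$$
The proposition follows by induction. ∎

## 6. Proof of Theorem 2

Given $\varepsilon$, choose $j$ with $\varepsilon_{j+1}<\varepsilon\le\varepsilon_j$ and take $N=N_j$. Since $N_j\ge N_{j+1}^{1-\beta}$, we have $\varepsilon^{2\beta}\le N\varepsilon\le\varepsilon^\beta$.

By (A) and Proposition 9, $\|(\mathsf P-\sigma\mathsf S)F\|\le C\varepsilon^cL$ for test fields with $\|F\|_{C^1}\le L$. Combine this with (B) and (C). W.h.p., for every test function $f$ with $\|\nabla f\|_{C^1}\le L$ and every $\phi$ of finite energy,
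$$\langle dIf,d\phi\rangle=-\sigma\int\bar\phi\,\Delta f+O(\varepsilon^cL^2\|d\phi\|).\tag{11}$$

Let $s=\varepsilon^\alpha$ and $r=s^{C_1}$, and take $v,v',z,z'$ as in the theorem. On $\overline\Omega$ put
$$f=\int G(\cdot,y)\,\rho_r(y-z')\,dy .$$
Then $f=G(\cdot,z')$ outside $B_r(z')$. By the explicit formula for $G$, the function $f$ extends smoothly to $\Omega^{+s/2}$. Cutting it off there gives a test function with $L\le r^{-C}$.

Take $\phi=g(v,\cdot)$. Then $\bar\phi$ is supported in $\Omega$, and $\|d\phi\|^2=g(v,v)\le\varepsilon^{-\alpha}$ by (F5b).

By Dynkin's formula, the left side of (11) is $If(v)$ minus the expected value of $If$ at the first vertex outside $\mathcal V$ visited by the walk from $v$. That vertex is within $\ell_*$ of $\partial\Omega$, where $f=0$. By (C), we obtain
$$G(z,z')=\sigma\int\bar\phi(y)\,\rho_r(y-z')\,dy+O(\varepsilon^cr^{-C}).$$

The function $\phi$ is harmonic at the vertices whose cells lie in $B_{s/2}(z')$. If $\ell_*\le r$, then (F5c) shows that the integral equals $g(v,v')+O((r/s)^c\varepsilon^{-\alpha})$. Choose $C_1$ large, and then $\alpha$ small, so that $\ell_*\le r$ and both errors are $O(s^2)$. Decreasing $\alpha$ gives the stated probability bound. ∎

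## 7. Estimates for harmonic balls

For measurable $\nu:\Omega\to[0,1]$, put $U_\nu=\int_\Omega G(\cdot,y)\nu(y)\,d\mu(y)$. Sum (F3) over dyadic annuli, and use $|\nabla_zG(z,y)|\le C/|z-y|$ for $|z-y|\ge\sqrt r$. This shows that, w.h.p. as $r_0\to0$, for all $\nu$ and all $r\le r_0$,
$$\int_{\Omega\cap B_r(z)}\log\frac1{|z-y|}\,d\mu(y)\le r^c,\qquad|U_\nu(z)-U_\nu(z')|\le r^c\ \text{ if }|z-z'|\le r.\tag{12}$$
So $U_\nu$ is continuous on $\overline\Omega$, and it vanishes on $\partial\Omega$.

We also use a standard consequence of Green's formula. If $u$ is continuous and $\Delta u$ is a nonnegative measure in $B_{2\delta}(y)$, then
$$\frac1{|B_{2\delta}|}\int_{B_{2\delta}(y)}u\ \ge\ u(y)+c\,(\Delta u)(B_\delta(y)).\tag{13}$$

**Lemma 10.** W.h.p. as $r\to0$, the following hold for all $t$ with $\Lambda_t\subset B_{1/4}$.

(i) If $z\in\overline{\Lambda_t}$ and $|z|>2r$, then $\sup_{B_r(z)}V_t\ge r^{4q}$.

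(ii) If $B_r(z)\subset\Lambda_{t-r}$, then $V_t(z)\ge r^{4q}$.

*Proof.* (i) Suppose $V_t\le\lambda\le r^{4q}$ on $B_R(z)$, where $R\le r$. Put $\delta=\lambda^{1/(2q)}$ and take $B_{2\delta}(y)\subset B_R(z)$. By (13), $\mu(\Lambda_t\cap B_\delta(y))\le C\lambda$. So $E=B_\delta(y)\setminus\Lambda_t$ has mass at least $\delta^q/2$.

Let $P$ be the Green potential of $\mu|_E$ in $B_{2\delta}(y)$. Then $P(y)\ge c\mu(E)$. Splitting the integral at distance $\delta^C$ and using (12) gives $\max P\le C\mu(E)\log(1/\delta)$.

The function $V_t$ is subharmonic in this disc and vanishes on $\overline E$. By the maximum principle,
$$V_t(y)\le\Big(1-\frac{P(y)}{\max P}\Big)\sup_{B_{2\delta}(y)}V_t\le\Big(1-\frac c{\log(1/\delta)}\Big)\sup_{B_{2\delta}(y)}V_t .$$
Repeating this $C\log(1/\delta)$ times gives $V_t\le\lambda/2$ on the concentric disc of radius $R-\lambda^{1/(3q)}$.

Now suppose $V_t\le r^{4q}$ on $B_r(z)$, and iterate with $\lambda=2^{-k}r^{4q}$. The total loss of radius is $O(r^{4/3})$. So $V_t=0$ near $z$, contradicting (F6).

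(ii) Put $t'=t-r$. The function $V_{t'}-(t'/t)V_t$ extends continuously to $0$. It is subharmonic in $\Lambda_{t'}$ and nonpositive outside it. Hence $V_t\ge(t/t')V_{t'}$.

Since $V_t-V_{t'}$ is superharmonic in $\Lambda_{t'}$,
$$V_t(z)\ge\frac1{|B_r|}\int_{B_r(z)}(V_t-V_{t'})\ge\frac r{t'}\cdot\frac1{|B_r|}\int_{B_r(z)}V_{t'} .$$
The disc $B_r(z)$ contains a disc of radius $r/2$ that avoids $0$, and there $\Delta V_{t'}=\mu$. By (13) and (F3), the last average is at least $cr^q$. Finally, $t'\le\mu(\Omega)\le1/r$ w.h.p. ∎

## 8. Proof of Theorem 1

### A stability lemma

**Lemma 11.** There is $c_3>0$ such that, with $r=\varepsilon^{c_3}$, the following holds w.h.p.

Let $t\ge\varepsilon$ satisfy $\Lambda_t\subset B_{1/4}$. Let $\nu$ be a $[0,1]$-valued vertex function supported in $\mathcal V$, with $\nu(0)=1$. Call $v$ *vacant* if $\nu(v)<1$. Suppose that
$$W^\varepsilon=t\varepsilon^{-1}g(0,\cdot)-\sum_v\nu(v)g(v,\cdot)$$
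satisfies
$$W^\varepsilon\ge-\varepsilon^{-2/3}\ \text{ everywhere},\qquad W^\varepsilon\le\varepsilon^{-2/3}\ \text{ at vacant vertices}.\tag{14}$$
Then:

(i) No vacant cell meets $(\Lambda_{t-r})^{-2r}$.

(ii) Every point of $\overline{\Lambda_t}$ is within $2r$ of a non-vacant cell.

(iii) The probability that a random walk travels between $\Lambda_t$ and the complement of $\Lambda_t^{+\sqrt r}$, in either direction, before it visits a vacant vertex is at most $\exp(-\varepsilon^{-c})$.

*Proof.* Let $s=\varepsilon^\alpha$ be as in Theorem 2. W.h.p. the $s$-neighbourhood of $\partial\Omega$ has mass at most $\sqrt s$, since its expected mass is $O(s)$. Also $t\le\mu(\Omega)\le\varepsilon^{-\xi}$ and $g\le\varepsilon^{-\xi}$ w.h.p., with $\xi$ as small as we wish.

Each cell has mass $\varepsilon$. So Theorem 2, (F3) and (12) give
$$\sigma\varepsilon\sum_{v'}\nu(v')g(v',v)=U_{\bar\nu}(z)+O(\kappa)\qquad(z\in H_v\cap\Omega),$$
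where $\kappa=\varepsilon^c$. We take $c$ small enough that $\kappa$ also dominates $\varepsilon^{1/3}$, $ts$, and the modulus in (12) at scale $s$.

Let $z^*=z$ if $|z|\ge s$. Otherwise let $z^*$ be a nearest point of $\partial B_s$. By Theorem 2, $|\sigma g(0,v)-G(0,z)|\le s$ if $|z|\ge s$. If $|z|<s$, stop the walk from $v$ at the first cell meeting $\partial B_s$. Superharmonicity of $g(0,\cdot)$ then gives $\sigma g(0,v)\ge G(0,z^*)-s$.

Put $W=tG(0,\cdot)-U_{\bar\nu}$. By (12), $W(z)\ge W(z^*)-\kappa$. Thus (14) implies
$$W\ge-C\kappa\ \text{ in }\Omega,\qquad W(z^*)\le C\kappa\ \text{ if }z\in\Omega\text{ lies in a vacant cell}.$$

The function $W-V_t=U_{\mathbf 1_{\Lambda_t}}-U_{\bar\nu}$ is continuous and vanishes on $\partial\Omega$. It is superharmonic in $\Lambda_t$, and at least $-C\kappa$ outside $\Lambda_t$. It is subharmonic off the vacant cells, and at most $C\kappa$ on them, by (12) and $V_t\ge0$. The maximum principle gives
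$$|W-V_t|\le C\kappa.\tag{15}$$

Choose $r=\varepsilon^{c_3}\ge\max(s,\ell_*)$ with $\kappa=o(r^{4q})$. If $z\in\Omega$ lies in a vacant cell, then $V_t(z^*)\le C\kappa$. So Lemma 10(ii) gives (i). Lemma 10(i) gives (ii) for points outside $\overline{B_{2r}}$, and for the remaining points we use $\nu(0)=1$.

For (iii), let $v$ be located in $\Lambda_t^{+\sqrt r}\setminus\Lambda_t^{+r}$. The disc $B_r(\eta(v))$ meets a vacant cell $H_{v'}$. Otherwise $\Delta(W-V_t)=\mu$ in this disc, which contradicts (13) and (15).

By Theorem 2 and superharmonicity, as above,
$$\sigma g(v,v')\ge\tfrac1{2\pi}\log\tfrac1r-C.$$
At vertices whose distance from $\eta(v)$ is at least $C_2r$,
$$\sigma g(\cdot,v')\le\tfrac1{2\pi}\log\tfrac1{C_2r}+C .$$
Fix $C_2$ large. By optional stopping, the walk from $v$ hits $v'$ before moving distance $C_2r$ with probability at least $1/\max g\ge\varepsilon^\xi$.

A crossing as in (iii) contains at least $cr^{-1/2}$ successive trials of this kind. Take $\xi\le c_3/4$ and apply the strong Markov property. ∎

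### Clusters inside $B_{1/4}$

We claim that w.h.p., for $X\in\{A,D\}$ and all $t\ge\varepsilon$ with $\Lambda_t\subset B_{1/4}$,
$$d_H\big(X_t^\varepsilon,\overline{\Lambda_t}\big)\le4\sqrt r,\qquad(\Lambda_{t-r})^{-2r}\subset X_t^\varepsilon.\tag{16}$$

*IDLA.* Condition on $(h,\eta)$. Run IDLA, discarding any particle that leaves $\mathcal V$. Let $y_i$ be the vertex where particle $i$ stops or is discarded. Let $\nu$ be the indicator of the cluster after $n$ particles. For $t=n\varepsilon$,
$$W^\varepsilon(v)=\sum_{i\le n}\big(g(0,v)-g(y_i,v)\big).$$

By optional stopping, each term has nonnegative conditional mean. The conditional mean is zero as long as $v$ is unoccupied. The terms are bounded by $\varepsilon^{-\xi}$, and both $n$ and $\#\mathcal V$ are at most $\varepsilon^{-1-\xi}$.

For small $\xi$, Azuma's inequality and a union bound show that w.h.p. (14) holds for all these $n$, with $\varepsilon^{-2/3}/2$ in place of $\varepsilon^{-2/3}$. Rounding $t$ changes $W^\varepsilon$ by at most $\varepsilon^{-\xi}$, so (14) holds for all relevant real $t$.

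Apply Lemma 11(iii) to particle $n+1$, conditionally on the first $n$ particles, whenever (14) holds at time $n\varepsilon$. By a union bound, w.h.p. each such particle stops in $\Lambda_{n\varepsilon}^{+\sqrt r}$. In particular no particle is discarded, so the process agrees with IDLA. Together with Lemma 11(i) and (ii), this gives (16).

*Divisible sandpile.* Allow only the vertices of $\mathcal V$ to topple. Let $\nu$ be the final mass restricted to $\mathcal V$. Then $W^\varepsilon(v)$ is the total mass emitted by $v$, divided by $\deg v$. It is nonnegative and vanishes at vacant vertices, so (14) holds.

For $v\ne0$, the final mass at $v$ equals
$$\sum_{v'\sim v}\big(W^\varepsilon(v')-W^\varepsilon(v)\big),$$
with neighbours counted with multiplicity. So $W^\varepsilon$ is subharmonic off $0$. By optional stopping and Lemma 11(iii), $W^\varepsilon\le\varepsilon^{-2}\exp(-\varepsilon^{-c})$ outside $\Lambda_t^{+\sqrt r}$.

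Vertices outside $\Lambda_t^{+2\sqrt r}$ therefore have final mass below $1$ and never topple. So the restriction on toppling has no effect, and (16) follows.

### Parts (a) and (d)

We first show that
$$\mathbb P[\Lambda_t\not\subset B_{1/4}]=O(t^c)\qquad(t\to0).\tag{17}$$
If $t'\le t$ and $\Lambda_{t'}\subset B_{1/4}$, then $V_{t'}\le Ct$ outside $B_{1/10}$. Lemma 10(i), with $r=t^{1/(8q)}$, then gives $\Lambda_{t'}\subset B_{1/5}$. Continuity of $t'\mapsto\overline{\Lambda_{t'}}$ proves (17).

Next let $b>1$. By (2), $R_b$ has the law of $1/R_{1/b}$. The variable $\log(1/R_{1/b})$ is the hitting time of $\gamma^{-1}\log b$ by a Brownian motion with drift $Q-\gamma>0$. Together with (2) and (17), this shows that for fixed $T$, with probability $1-O(b^{-c})$,
$$1\le R_b\le b^C\qquad\text{and}\qquad R_b^{-1}\Lambda_T\subset B_{1/4}.\tag{18}$$

Take $b=\varepsilon^{-c'}$. Apply (16) to the rescaled configuration in (2), with cell size $\varepsilon/b$. Scaling back multiplies distances by $R_b$ and times by $b$. For small $c'$ this proves (a).

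For (d), w.h.p. every rescaled cell in $\Omega$ contains a disc of radius $\varepsilon^C$, by (F4a). Hence $A_t^\varepsilon$ jumps by at least $\varepsilon^C$ in Hausdorff distance at each time of $\varepsilon\mathbb Z$ in $(T/2,T)$. Since $\overline{\Lambda_t}$ is continuous in $t$, the supremum in (d) is at least $\varepsilon^C/2$.

### Parts (b) and (c)

By (F3) and (18), for fixed $t$ we have $\delta\le\operatorname{rad}(t)\le1/\delta$ w.h.p. as $\delta\to0$.

For (c), apply (a) with $\varepsilon=2^{-k}$ and $t\in[1,2]$, and use (2) with $b=2^k$. With probability $1-O(2^{-ck})$,
$$d_H\big(X_n^1,\overline{\Lambda_n}\big)\le n^{-\alpha/2}\operatorname{rad}(n)\qquad\text{for all }n\in[2^k,2^{k+1}].$$
The Borel–Cantelli lemma gives (c).

For (b), we must remove the time shift in (a). Call $t$ *bad* if there is $y$ with
$$B_{\delta\operatorname{rad}(t)}(y)\subset\Lambda_t\qquad\text{but}\qquad B_{\delta\operatorname{rad}(t)/2}(y)\not\subset\Lambda_{(1-\delta^9)t}.$$
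By (2), the probability that $t$ is bad does not depend on $t$.

Consider the $O(\delta^{-8})$ discs with centre in $\frac{\delta^2}{100}\mathbb Z^2\cap B_{2/\delta}$ and radius in $\frac{\delta^2}{100}\mathbb Z\cap(0,1]$. Suppose $\delta\le\operatorname{rad}(1)\le\operatorname{rad}(2)\le1/\delta$. If $t\in[1,2]$ is bad, one disc $S$ of this family lies between the two discs above. Then
$$\inf\{t':S\subset\Lambda_{t'}\}\in[(1-\delta^9)t,\,t].$$
So the bad times in $[1,2]$ have Lebesgue measure $O(\delta)$. By Fubini's theorem, any fixed $t$ is bad with probability $O(\delta^c)$.

Take $\delta=\varepsilon^{\alpha/10}$. W.h.p. $t$ is not bad and $\sqrt\delta\le\operatorname{rad}(t)\le1/\sqrt\delta$. On this event, for small $\varepsilon$,
$$\Lambda_t^{-\sqrt\delta}\subset(\Lambda_{t-\varepsilon^\alpha})^{-\varepsilon^\alpha}.$$
Part (a) now gives (b) with a smaller exponent. Decreasing $\alpha$ so that it serves in all four parts completes the proof. ∎
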